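\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Rectification of fake real planes by inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dubouloz and Mangolte states that a smooth real affine surface
with real locus $\R^2$ is birationally diffeomorphic to the affine plane if it
has an $\A^1$-fibration over the affine line in which at most one real fiber
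lacks a reduced $\R$-rational component. We give a short elementary proof. In
suitable coordinates, inversion in the unit circle lowers the multiplicity of
the exceptional fiber, and the theorem follows by induction.
\end{abstract}

\maketitle

\section*{Introduction}

Two smooth real algebraic surfaces are \emph{birationally diffeomorphic} if
their real loci have isomorphic Zariski open neighborhoods. For rational
projective surfaces, Biswas and Huisman \cite{BH07} proved that this happens as
soon as the real loci are diffeomorphic. The corresponding problem for $\R^2$
was raised by Dubouloz and Mangolte \cite{DM17}. They constructed many
\emph{fake real planes}: smooth surfaces, not isomorphic to $\A^2_\R$, with real
locus diffeomorphic to $\R^2$ and with $\Q$-acyclic complexification. They asked
whether all of these are \emph{rectifiable}, that is, birationally diffeomorphic
to $\A^2_\R$. Blanc and Dubouloz \cite{BD18} later found counterexamples of
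logarithmic Kodaira dimensions $0$, $1$ and $2$.

The main positive result is the rectification theorem
\cite[Theorem 4.9]{DM17}. It applies to smooth affine surfaces with real locus
$\R^2$ and an $\A^1$-fibration over $\A^1_\R$, provided that all real fibers,
with at most one exception, have a reduced $\R$-rational component. Fake real
planes of negative Kodaira dimension always carry an $\A^1$-fibration over
$\A^1_\R$ \cite[Theorem 4.1]{DM17}, so the theorem covers a large class of them.
The original proof describes the real fibers by means of Galois cohomology,
reduces to a class of standard projective completions, and shortens their
boundary trees by two kinds of birational links. A homology computation is then
needed to show that the links preserve this class. The theorem is quoted in
\cite{DM16,DM21}, and we know of no other proof.

In this note we prove the rectification theorem in full generality
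(Theorem \ref{thm:main}) by working with two rational functions. Away from the
real component $F$ of the exceptional fiber, the real locus is $\R^*\times\R$,
with coordinates $x$ and $y$, and $x$ vanishes along $F$ to some odd order $m$.
If $m>1$, we can choose $y$ so that its divisor near $F$ is $aF$ with $0<a<m$,
essentially because a section cannot meet a multiple fiber. The inversion
\[
\iota\colon(x,y)\longmapsto\Bigl(\frac{x}{x^2+y^2},\frac{y}{x^2+y^2}\Bigr)
\]
preserves $\R^*\times\R$ and replaces $m$ by $m-2a$, which is odd and smaller in
absolute value. So the induction runs on a single integer, and there is no
boundary divisor or homology group to keep track of. The only theorems we use
are the Jordan curve theorem, Zariski's Main Theorem and the classical
description of the fibers of a complex $\A^1$-fibration. No result of
\cite{DM17} enters the proof, and we do not revisit the classification up to
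isomorphism given there.

Two ideas come from earlier work. Dubouloz and Mangolte build their links from
elementary transformations along non-real members of an auxiliary pencil of
lines. The map $\iota$ is of this kind: with $u=y/x$, it reads
$(x,u)\mapsto(x^{-1}(1+u^2)^{-1},u)$, and it degenerates along the lines
$u=\pm i$. Our choice of $y$ adapts to multiple fibers the familiar procedure of
subtracting a constant and dividing by $x$, which trivializes an
$\A^1$-fibration near a reduced irreducible fiber; see \cite{KM78} for general
triviality results of this type.

\tableofcontents

\section{Preliminaries}

\subsection{Conventions}

Unless stated otherwise, a \emph{surface} is a smooth geometrically integral
real algebraic variety of dimension two, and maps and functions are defined over
$\R$. We put $\A^1_*=\A^1_\R\setminus\{0\}$. A surface $S$ is
\emph{rectifiable} if there is a birational map $S\dashrightarrow\A^2_\R$ such
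that both the map and its inverse are regular at all real points. To prove this
property, it suffices to find a Zariski open subset of $S$ containing $S(\R)$
and an open immersion of it into $\A^2_\R$ whose image contains $\R^2$.

We use Zariski's Main Theorem in the following form \cite[III.9]{Mu99}: a
birational morphism with finite fibers from a variety to a normal variety is an
open immersion. Note also that every open immersion $\A^1_\R\to\A^1_\R$ is an
isomorphism, since it is given by a polynomial of degree one.

\subsection{Real fibers of $\A^1$-fibrations}

An \emph{$\A^1$-fibration} is a surjective morphism $\pi\colon S\to\A^1_\R$
whose generic fiber is the affine line over the function field of the base.
Consequently $\pi^{-1}(U)\simeq U\times\A^1_\R$ over some dense open subset
$U\subset\A^1_\R$.

If $S$ is affine, then \emph{every fiber of $\pi_\C$, with its reduced
structure, is a disjoint union of complex affine lines}
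\cite[Chapter 3, \S 1.4]{Mi01}. We recall the reason. In a smooth completion on
which $\pi_\C$ extends, each fiber is a normal crossing tree of projective
lines. The boundary is connected and consists of a section and of components of
fibers, so it cuts this tree in a connected set. This set meets every component
of the tree because $S$ is affine, and the assertion follows.

\begin{lem}\label{lem:fibers}
Let $\pi\colon S\to\A^1_\R$ be an $\A^1$-fibration on an affine surface with
$S(\R)\approx\R^2$. For every $c\in\R$, exactly one irreducible component $F_c$
of $\pi^{-1}(c)$ has real points. It is isomorphic to $\A^1_\R$, is disjoint
from the other components, and has odd multiplicity.
\end{lem}

\begin{proof}
The set $\pi(S(\R))$ is an interval with finite complement in $\R$, so
$\pi^{-1}(c)$ has a real point. Let $F$ be any complex component of this fiber
containing a real point. It meets its conjugate, hence equals it. So $F$ is a
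real form of the affine line, and therefore $F\simeq\A^1_\R$.

The line $F(\R)$ is closed in $S(\R)\approx\R^2$. By the Jordan curve theorem in
the one-point compactification, $S(\R)\setminus F(\R)$ has two connected
components, each with boundary $F(\R)$. For small $\varepsilon>0$, the sets
\[
U_\pm=\{q\in S(\R)\ :\ 0<\pm(\pi(q)-c)<\varepsilon\}
\]
are connected strips, and $U_-\cup F(\R)\cup U_+$ is a neighborhood of $F(\R)$.
It follows that $U_-$ and $U_+$ lie in different components, and that $F(\R)$
lies in the closure of each strip. Thus $\pi-c$ changes sign across $F(\R)$, and
the multiplicity of $F$ is odd. If $F'$ were a second component with real
points, then $F'(\R)$ would also lie in the closure of each strip. The set
$U_-\cup F'(\R)\cup U_+$ would be connected and disjoint from $F(\R)$, a
contradiction.
\end{proof}

\section{Rectification of $\A^1$-fibered real planes}

This section contains the proof of the following result.

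\begin{thm}[Dubouloz--Mangolte]\label{thm:main}
Let $S$ be a smooth geometrically integral real affine surface with
$S(\R)\approx\R^2$, and let $\pi\colon S\to\A^1_\R$ be an $\A^1$-fibration.
Assume that for every $c\in\R$, with at most one exception, the fiber over $c$
has an $\R$-rational irreducible component of multiplicity one. Then $S$ is
rectifiable.
\end{thm}

We adjust a coordinate along one fiber in \S\ref{sub:coord}, carry out the
induction in \S\ref{sub:inv}, and conclude in \S\ref{sub:proof}. In the first
two subsections, $W$ is any surface, not necessarily affine, and $F\subset W$ is
a closed curve isomorphic to $\A^1_\R$.

\subsection{Coordinates along a fiber}\label{sub:coord}

The substitutions
\begin{equation}\label{eq:sub}
(x,y)\longmapsto\bigl(x,\;x^ky+b(x)\bigr),\qquad k\in\Z,\quad b\in\R[x,x^{-1}],
\end{equation}
form a group of automorphisms of $\A^1_*\times\A^1_\R$.

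\begin{lem}\label{lem:coord}
Let $x$ and $y$ be rational functions on $W$ such that $\dv(x)=mF$ with
$m\geq1$, and such that $(x,y)$ restricts to an open immersion
$W\setminus F\to\A^1_*\times\A^1_\R$. After a substitution \eqref{eq:sub}, the
function $y$ is regular on $W$ and the following hold.

\textup{a)} If $m=1$, then $(x,y)\colon W\to\A^2_\R$ is an open immersion.

\textup{b)} If $m>1$, then $\dv(y)=aF+\Gamma$, where $0<a<m$ and $\Gamma$ is
disjoint from $F$.
\end{lem}

\begin{proof}
Some of the functions $x^ky+b(x)$ are regular on $W$, for instance $x^ky$ for
large $k$. Replace $y$ by one of these regular functions, chosen so that the
nonzero regular form $dx\wedge dy$ has the smallest possible order along $F$.
Subtracting a constant, we may assume that $y$ vanishes at a real point $p$ of
$F$. Put $a=\ord_F(y)\geq0$. Then $a<m$, for otherwise $y/x$ would be regular
and $dx\wedge d(y/x)=x^{-1}dx\wedge dy$ would have smaller order.

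a) Here $a=0$. So $y|_F$ vanishes at $p$ but not identically, and is therefore
nonconstant. The birational morphism $(x,y)\colon W\to\A^2_\R$ thus has finite
fibers, and Zariski's Main Theorem applies.

b) Put $\Gamma=\dv(y)-aF$, and suppose that a complex component $C$ of $\Gamma$
meets $F$ at a point $q$. The map $(x,y)$ identifies $C\setminus F$ with an open
subset of the axis $\{y=0\}$. Hence $x$ has degree one on the normalization of
$C$, and has only simple zeros there. But near $q$, the function $x$ is a unit
times the $m$-th power of a local equation of $F$. So it vanishes to order at
least $m>1$ at any point of the normalization above $q$, a contradiction. Thus
$\Gamma$ is disjoint from $F$, and $y(p)=0$ forces $a>0$.
\end{proof}

\subsection{Lowering the multiplicity by an inversion}\label{sub:inv}

\begin{defn}
A \emph{chart} for $(W,F)$ is a pair $(x,y)$ of rational functions on $W$ which
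restricts to an open immersion $W\setminus F\to\A^1_*\times\A^1_\R$ whose image
contains $\R^*\times\R$. Its \emph{order} is the integer $m$ such that
$\dv(x)=mF$.
\end{defn}

\begin{prop}\label{prop:inv}
If $(W,F)$ has a chart of odd order, then $W$ is rectifiable.
\end{prop}

\begin{proof}
Let $(x,y)$ be a chart of odd order $m$. We use induction on $|m|$. Since
$(1/x,y)$ is a chart of order $-m$, we may assume that $m>0$. The substitutions
\eqref{eq:sub} take charts to charts, so we may also assume that $y$ is as in
Lemma \ref{lem:coord}.

If $m=1$, then $(x,y)\colon W\to\A^2_\R$ is an open immersion. It maps
$F\simeq\A^1_\R$ isomorphically onto the line $\{x=0\}$, so its image contains
$\R^2$ and we are done.

If $m>1$, then on the neighborhood $W\setminus\Gamma$ of $F$, the function $x/y$
is regular with divisor $(m-a)F$. Hence $1+(x/y)^2$ is invertible at every point
of $F$. Writing $x^2+y^2=y^2\bigl(1+(x/y)^2\bigr)$, we get
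\[
\dv(x^2+y^2)=2aF+D,
\]
where $D$ is effective and disjoint from $F$. Since $x$ has no zero outside $F$,
the support of $D$ has no real point. So $W'=W\setminus D$ contains both $F$ and
$W(\R)$, and it is enough to rectify $W'$.

The inversion $\iota$ is a regular involution of the open set
$\{x(x^2+y^2)\neq0\}\subset\A^2_\R$, whose real locus is $\R^*\times\R$.
Therefore
\[
\Bigl(\frac{x}{x^2+y^2},\frac{y}{x^2+y^2}\Bigr)
\]
is a chart for $(W',F)$. Its order $m-2a$ is odd, and $|m-2a|<m$ because
$0<a<m$. By induction, $W'$ is rectifiable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

An $\R$-rational component of the fiber over $c\in\R$ has real points, so it is
the curve $F_c$ of Lemma \ref{lem:fibers}. After a translation of the base, we
may thus assume that $F_c$ has multiplicity one for all $c\neq0$.

Choose a dense open subset $U\subset\A^1_*$ and an isomorphism
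$(\pi,y)\colon\pi^{-1}(U)\to U\times\A^1_\R$. Let $c_1,\dots,c_r$ be the real
points of $\A^1_*\setminus U$, and put
\[
W_i=\pi^{-1}(U)\cup F_{c_1}\cup\dots\cup F_{c_i}\quad(0\leq i\leq r),
\qquad W=W_r\cup F_0.
\]
These sets are open, each being the complement in $S$ of finitely many connected
components of fibers. By Lemma \ref{lem:fibers}, $W$ contains $S(\R)$.

For $i\geq1$, the divisor of $\pi-c_i$ on $W_i$ is $F_{c_i}$, and
$W_i\setminus F_{c_i}=W_{i-1}$. Apply Lemma \ref{lem:coord} a) successively to
$W_1,\dots,W_r$, with $x=\pi-c_i$ at step $i$. This yields a new function $y$
for which $(\pi,y)\colon W_r\to\A^1_*\times\A^1_\R$ is an open immersion. For
every real $c\neq0$, it maps $F_c\simeq\A^1_\R$ isomorphically onto
$\{c\}\times\A^1_\R$. So $(\pi,y)$ is a chart for $(W,F_0)$. Its order is the
multiplicity of $F_0$, which is odd by Lemma \ref{lem:fibers}. By Proposition
\ref{prop:inv}, $W$ is rectifiable, and hence so is $S$. \qed

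\section{Complements}

\subsection{An explicit rectification}

Let $S\subset\A^3_\R$ be the smooth surface $x^2z=y^3-x$. It is rectified in
\cite[\S 2.2]{DM16} by a sequence of blow-ups and contractions. The proof above
gives a closed formula.

The pair $(x,y)$ identifies the complement of the line $F=\{x=y=0\}$ with
$\A^1_*\times\A^1_\R$, and the relation $x(1+xz)=y^3$ shows that $m=3$ and
$a=1$. So a single inversion gives a chart $(X,Y)=\iota(x,y)$ of order one. The
function $Z=(1-XY)/X^3$ turns out to be regular:
\[
X=\frac{x}{x^2+y^2}=\frac{y}{1+xy+xz},\qquad
Z=x(x^2+3y^2+yz)+(1+xz)(2y+z).
\]
Since $Z|_F=z$ is nonconstant, $(X,Z)$ is a birational diffeomorphism from $S$
to $\A^2_\R$. With $T=1-X^3Z$, its inverse is
\[
(x,y,z)=\frac{1}{X^4+T^2}\,\bigl(X^3,\;XT,\;T^3Z-2XT^2-X^5\bigr).
\]

The surface $S$ is indeed a fake real plane. Its complex locus is the disjoint
union of $\C^*\times\C$ and $F(\C)$, so it has Euler characteristic $1$. A
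meridian of $F(\C)$ winds three times around $\C^*$, so
$H_1(S(\C);\Z)\simeq\Z/3\Z$ and $S\not\simeq\A^2_\R$. As $S$ is affine, $S(\C)$
has no homology in degrees above $2$, and it is therefore $\Q$-acyclic.

\subsection{Several multiple fibers}

The hypothesis on the fibers in Theorem \ref{thm:main} serves only to produce
the first chart. The inversion does not preserve the lines $\{x=c\}$ for
$c\neq0$, so the argument cannot be repeated at a second multiple real fiber. It
leaves open the question, asked in \cite[\S 2.1]{DM16}, whether fake real planes
with several such fibers are rectifiable.

\end{document}
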